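\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\setcounter{equation}{0}\section{#1}}
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\begin{document}
\begin{frontmatter}
\title{Thermal and mechanical equilibrium without statistical independence: the entropies that obey the zeroth law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weakly interacting systems whose joint entropy is maximized over all distributions, correlated ones included. Among the symmetric, expansible, continuous and strictly quasi-concave entropies, we determine all those for which thermal equilibrium is transitive. They are the increasing functions of an explicit functional labelled by a probability measure, and their equilibrium states are mixtures of Gibbs states. No composition rule, trace form or differentiability is assumed. The only composable or trace-form members of this class are functions of the Boltzmann-Gibbs entropy. For the whole class we derive the temperature, the pressure and a stability criterion that covers correlated perturbations and is the same in the entropy and energy representations.
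\end{abstract}
\begin{keyword}
Zeroth law, generalized entropies, superstatistics, thermodynamical stability.
\PACS{02.50.-r, 05.20.-y, 05.70.-a}
\end{keyword}
\end{frontmatter}

\sect{Introduction}

Two bodies in thermal contact share their energy in the way that makes their joint entropy largest. A temperature can be assigned to each of them only if the resulting relation of equilibrium is transitive, as the zeroth law requires \cite{Callen,Lieb}. For the Boltzmann-Gibbs entropy this is immediate, because the joint maximum is a product distribution.

For generalized entropies the product form is usually postulated. In this way Scarfone \cite{Scarfone} obtained, for the Sharma-Mittal (SM) family \cite{Sharma}, the temperature and the pressure
\begin{equation}
\frac1T=\frac{(\partial S/\partial U)_V}{1+(1-q)S}\ ,\qquad
\frac PT=\frac{(\partial S/\partial V)_U}{1+(1-q)S}\ ,\label{TPq}
\end{equation}
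together with thermodynamical stability conditions (TSCs). Related results are found in \cite{Abe1,Abe2,Wada}. Bir\'o and V\'an \cite{Biro} determined the composition rules compatible with the zeroth law, and Jensen, Jizba and Tempesta \cite{Jensen} have recently developed the thermodynamics of the group entropies. All these works start from a rule giving the entropy of the whole in terms of those of the parts. However, the maximum of a generalized entropy is in general correlated \cite{Presse}, so that a rule valid for independent systems does not apply to it. This leaves open the question, connected with the criticism of Ref.~\cite{Nauenberg}, of which entropies possess a temperature when the maximization is unrestricted. (For a failure of transitivity in a different, dynamical setting, see \cite{Ding}.)

Our first aim is to answer this question. Under the mild assumptions of Section 2, we prove that the zeroth law holds if and only if $S$ is an increasing function of
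\begin{equation}
\Sigma_\nu(p)=\sup\left\{\int t\,H(\rho_t)\,d\nu(t)\ :\ \int\rho_t\,d\nu(t)=p\right\} .\label{Sigma}
\end{equation}
Here $H$ is the Boltzmann-Gibbs entropy, $\rho_t$ is a measurable family of distributions, and $\nu$ is a probability measure on $(0,\infty)$ with unit mean. Our second aim is to develop the thermodynamics of this class. The composition rule now becomes a consequence of the zeroth law. Equations (\ref{TPq}) turn out to be exact for an infinite-dimensional family of entropies, which meets the SM family only along one line. We also sharpen the TSCs of Ref.~\cite{Scarfone} and correct their form in the energy representation.

Several ingredients come from earlier work. The equilibrium states of (\ref{Sigma}) are the normalized superstatistics of Beck and Cohen \cite{Beck}, which are known to pass from a system to its parts \cite{Davis}. Entropies different from (\ref{Sigma}) have been attached to superstatistics in \cite{Souza,Hanel,Abe3}. The associated free energy is, apart from signs and constants, a monotone additive statistic in the sense of \cite{Goovaerts,Mu}. The closest mathematical result is due to Sandomirskiy, Sung, Tamuz and Wincelberg \cite{SSTW}. They show that a monotone and continuous stochastic choice rule is a mixture of Gibbs laws if its marginal probabilities are unaffected by adjoining a separable decision. No entropy appears in their setting. We do not assume such a consistency of the marginals: our hypothesis concerns mean energies only, and from it we determine the entropy itself. The proof uses the argument of complete passivity \cite{Pusz,Lenard} and a statistical version of Carath\'eodory's construction \cite{Cara}.

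Section 2 introduces the admissible entropies and the family (\ref{Sigma}). Section 3 contains the classification, with the resulting temperature and pressure. Stability is treated in Section 4, and the energy representation in Section 5. Section 6 summarizes the results and their scope.

\sect{The admissible entropies}

A system $A$ is a finite list of levels $E=(E_1,\ldots,E_W)$, not all equal, with minimum $E_0$ and arithmetic mean $\bar E$. A distribution $p$ has energy $p\cdot E=\sum_ip_iE_i$. The union $A\cup B$ has levels $E^A_i+E^B_j$, and $\lambda A$ has levels $\lambda E_i$. We write $\pi_W$ for the uniform distribution and put $k_{\rm B}=1$.

We call an entropy $S$, defined on all finite distributions, \emph{admissible} if it is continuous for each $W$, is unchanged by permutations and by the addition of a microstate of zero probability, and is strictly quasi-concave:
\begin{equation}
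S(\lambda p+(1-\lambda)p')>\min\{S(p),S(p')\}\ ,\qquad p\neq p',\quad 0<\lambda<1\ .\label{qc}
\end{equation}
Condition (\ref{qc}) makes the maximum on any compact convex set unique. It holds for every increasing function of a strictly concave functional (``increasing'' is always meant strictly). An example is the SM entropy
\begin{equation}
S_{q,2-r}(p)=\ln_q\Big[\Big(\sum_ip_i^{2-r}\Big)^{1/(r-1)}\Big]\ ,\qquad \ln_qx=\frac{x^{1-q}-1}{1-q}\ ,
\end{equation}
which is admissible for all $q>0$ and $r<2$, and reduces to $\ln_q(e^H)$ for $r=1$.

The \emph{equilibrium state} of energy $U\in[E_0,\bar E]$ is the maximizer of $S$ under the constraint $p\cdot E=U$. We need four of its properties.

a) It is also the unique maximizer on $p\cdot E\le U$, and its entropy increases with $U$. Indeed, by symmetry the unconstrained maximizer is $\pi_W$. If $p\cdot E<U$, a small displacement toward $\pi_W$ is allowed and raises $S$.

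b) It is ordered: $E_i\le E_j$ implies $p_i\ge p_j$. Otherwise the exchange of $p_i$ and $p_j$ would produce a second maximizer in a). In particular, microstates of equal energy are equally probable, and identical parts of a union have equal energies. The marginal of any part is also ordered, so its energy lies in the interval $[E_0,\bar E]$ of that part.

c) It is continuous in $(E,U)$ for $E_0<U\le\bar E$. In fact, let $(E^n,U^n)\to(E,U)$ and let $p^*$ be a limit point of the equilibrium states. Every $p$ with $p\cdot E<U$ eventually satisfies $p\cdot E^n\le U^n$, whence $S(p^*)\ge S(p)$. Such $p$ are dense in the set $p\cdot E\le U$, so $p^*$ is the maximizer.

d) If the ground level is nondegenerate, the equilibrium entropy runs continuously from $S(\pi_1)$ to $S(\pi_W)$. For $s$ strictly between these values, a) shows that
\begin{equation}
e(s,E)=\min\{p\cdot E\ :\ S(p)\ge s\}\label{emin}
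\end{equation}
is attained only at the equilibrium state of entropy $s$. As the minimum of linear functions over a compact convex set, with a unique minimizer, $e$ is continuously differentiable in $E$ and its gradient is that minimizer \cite[Sec.~25]{Rock}.

We now turn to the functional (\ref{Sigma}). Let $\rho^A(\tau)$ be the Gibbs state at temperature $\tau$, and let $u_A$, $h_A$, $c_A$ and $f_A=u_A-\tau h_A$ be its energy, entropy, heat capacity and free energy. We define
\begin{align}
p^A(T)&=\int\rho^A(tT)\,d\nu(t)\ , & U_A(T)&=\int u_A(tT)\,d\nu(t)\ ,\label{mix}\\
F_A(T)&=\int f_A(tT)\,d\nu(t)\ , & \sigma_A(T)&=\int t\,h_A(tT)\,d\nu(t)\ .
\end{align}
Since $\tau c_A(\tau)$ is bounded, $U_A$ has the continuous derivative
\begin{equation}
C_A(T)=\int t\,c_A(tT)\,d\nu(t)>0\ ,\label{C}
\end{equation}
and maps $(0,\infty)$ onto $(E_0,\bar E)$. This remains true for any probability measure on $(0,\infty)$, even one with infinite mean.

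The Gibbs inequality reads $\tau H(\rho)\le\rho\cdot E-f_A(\tau)$, with equality at $\rho=\rho^A(\tau)$. Putting $\tau=tT$ and integrating, we obtain
\begin{equation}
T\,\Sigma_\nu(p)\le p\cdot E-F_A(T)\ .\label{gibbs}
\end{equation}
Equality holds at $p=p^A(T)$, where the supremum (\ref{Sigma}) is attained and equals $\sigma_A(T)$.

Every strictly positive $p$ has the form $p^A(1)$, if constant spectra are allowed for the moment. To see this, regard $p\cdot E-F_A(1)$ as a function of $E$. It is invariant under a common shift of the levels and is at least $p\cdot E-E_0$. It therefore has a minimum, at which its gradient $p-p^A(1)$ vanishes. Definition (\ref{Sigma}) is clearly unaffected by permutations and by microstates of zero probability. Hence the supremum is attained for every $p$, and
\begin{equation}
\Sigma_\nu(p)=\inf_E\,[\,p\cdot E-F_A(1)\,]\ ,\label{dual}
\end{equation}
where the levels with $p_i=0$ are sent to $+\infty$.

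Mixing the optimal families of two different distributions, and using the strict concavity of $H$, shows that $\Sigma_\nu$ is strictly concave. By Eq.~(\ref{dual}) it is upper semicontinuous. If $p^n\to p$, we can write $p^n=(1-\epsilon_n)p+\epsilon_n\tilde p^n$ with distributions $\tilde p^n$ and $\epsilon_n\to0$. Then $\Sigma_\nu(p^n)\ge(1-\epsilon_n)\Sigma_\nu(p)$, which gives lower semicontinuity. Thus $\Sigma_\nu$ is admissible, and by Eq.~(\ref{gibbs}) its equilibrium states with $E_0<U<\bar E$ are the $p^A(T)$. Moreover $\Sigma_\nu(\pi_W)=\ln W$, and $\Sigma_\nu=H$ when $\nu$ is the point mass $\delta_1$.

Finally, a decomposition of a joint distribution induces decompositions of its marginals $p^A$ and $p^B$. The subadditivity of $H$ then gives
\begin{equation}
\Sigma_\nu(p^{A\cup B})\le\Sigma_\nu(p^A)+\Sigma_\nu(p^B)\ .\label{sub}
\end{equation}
For any given marginals, equality is reached at $\int\rho^A_t\otimes\rho^B_t\,d\nu(t)$, where $\rho^A_t$ and $\rho^B_t$ are their optimal families.

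\sect{Thermal and mechanical equilibrium}

Let $S$ be admissible. A \emph{macrostate} is a pair $(A,u)$ with $E_0<u<\bar E$. We write $(A,u)\sim(B,w)$ if the equilibrium state of $A\cup B$ with energy $u+w$ assigns the energy $u$ to $A$, so that contact produces no transfer of heat. This relation is symmetric. By b) it is reflexive, and
\begin{equation}
(A,u)\sim(A\cup A,2u)\ ,\qquad (A,u)\sim(A,u')\ \Rightarrow\ u=u'\ .\label{copies}
\end{equation}
We say that $S$ \emph{obeys the zeroth law} if $\sim$ is transitive.

An example shows that this is a real restriction. For the SM entropy with $r=0$, one minimizes $\sum_ip_i^2$, and the equilibrium states are $p_i\propto\max(a-E_i,0)$. Take $A=(0,1)$, $B=(0,2)$ and $a=3$. The microstates of $A\cup B$ have weights $3,2,1,0$, and those of $A\cup A\cup B$ have weights $3,2,2,1,1,0,0,0$. Reading off the energies of the parts, we find
\begin{equation}
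(B,\tfrac13)\sim(A,\tfrac13)\sim(A\cup A,\tfrac23)\sim(B,\tfrac29)\ ,
\end{equation}
which by Eq.~(\ref{copies}) is incompatible with transitivity.

On the other hand, let $S=G(\Sigma_\nu)$ with $G$ continuous and increasing. The equilibrium states of $A\cup B$ are
\begin{equation}
p^{A\cup B}(T)=\int\rho^A(tT)\otimes\rho^B(tT)\,d\nu(t)\ ,\label{joint}
\end{equation}
with marginals $p^A(T)$ and $p^B(T)$. Two macrostates are then in equilibrium exactly when they have the same $T$, and the zeroth law holds. We prove the converse in five steps, assuming from now on only that $S$ is admissible and obeys the zeroth law.

\emph{First step: calibration.} We begin by showing that a whole is in equilibrium with its parts:
\begin{equation}
(Y,y)\sim(Z,z)\quad\Rightarrow\quad(Y,y)\sim(Y\cup Z,y+z)\ .\label{whole}
\end{equation}
Transitivity and Eq.~(\ref{copies}) give $(Y\cup Y,2y)\sim(Z,z)$. In the corresponding state of $Y\cup Y\cup Z$ each copy of $Y$ has energy $y$, and this is the claim.

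Let $R=(0,1)$ and let $X$ be any system. As the energy of $R\cup R\cup X$ goes from its ground value to its mean value, the energy of each $R$ goes continuously from $0$ to $1/2$. We call \emph{calibrated} an equilibrium state in which it equals $1/4$.

Suppose that $X=B\cup B'$, with $B'$ possibly absent, and that $B$ has energy $v$ in a calibrated state. We split the whole once into $R\cup B$ and $R\cup B'$, and once into $R$ and $R\cup X$. Each of the four pieces contains a copy of $R$, so by b) each is in a macrostate. Applying Eq.~(\ref{whole}) to both splittings, we get $(R\cup B,\frac14+v)\sim(R,\frac14)$. By transitivity and Eq.~(\ref{copies}), only one value of $v$ satisfies this relation. Therefore $B$ has the same energy $v(B)$ in every calibrated state of which it is a part.

\emph{Second step: the mixing measure.} Take for $X$ the union of $N$ copies of $B$. Along a subsequence $N\to\infty$, the marginals of the calibrated states on $k$ copies converge for every $k$. The limits are consistent, symmetric and ordered. By de Finetti's theorem, an infinite exchangeable sequence is a mixture of independent, identically distributed ones \cite{Hewitt}. Hence there is a random distribution $\rho$ on the microstates of $B$ such that a configuration with occupation numbers $n=(n_i)$ has probability $\langle\rho^n\rangle$, where $\rho^n=\prod_i\rho_i^{n_i}$.

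Let $n$ and $n'$ have the same sum, with $n\cdot E\le n'\cdot E$. The ordering gives
\begin{equation}
\langle\rho^l\,(\rho^n-\rho^{n'})\rangle\ge0\qquad\mbox{for every monomial }\rho^l\ .
\end{equation}
The negative part of $\rho^n-\rho^{n'}$ is the uniform limit of its Bernstein polynomials on the simplex, which are combinations of monomials with nonnegative coefficients. It follows that $\rho^n\ge\rho^{n'}$ almost surely, simultaneously for the countably many pairs $n,n'$.

This is complete passivity, and we conclude as in \cite{Lenard}. If $\rho$ vanishes on all excited levels, it is uniform on the ground states. Suppose instead that $\rho_j>0$ for an excited level $j$. For large $k$, a configuration with one copy in any given $i$ and $k-1$ copies in a ground state has less energy than $k$ copies in $j$. Thus all $\rho_i$ are positive. Then $\sum_iz_i\ln\rho_i\le0$ for all integer vectors with $\sum_iz_i=0$ and $z\cdot E\ge0$, and by scaling and density for all such real vectors. This forces $\ln\rho_i={\rm const}-\beta E_i$ with $\beta\ge0$. In both cases $\rho=\rho^B(t)$ for some $t\in[0,\infty]$.

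We apply this result to $B=B_1\cup\cdots\cup B_k$. Since Gibbs states factorize, the first step shows that the law $\nu$ of $t$ satisfies
\begin{equation}
v(B_j)=\int u_{B_j}(t)\,d\nu(t)\label{v}
\end{equation}
for all $j$. Each condition (\ref{v}) defines a closed subset of the weakly compact set of probability measures on $[0,\infty]$, and we have shown that any finite number of these subsets intersect. Hence a single $\nu$ satisfies Eq.~(\ref{v}) for all systems.

\emph{Third step: the end points.} In a calibrated state of $R\cup R\cup\lambda R$, the last part is excited with probability
\begin{equation}
x(\lambda)=v(\lambda R)/\lambda=\int u_R(t/\lambda)\,d\nu(t)\ .
\end{equation}
For $\lambda\to0$ the total energy tends to $1/2$ and the two levels of the last part merge. By c) and b), $x(\lambda)\to1/2$. The integral tends to $[1-\nu(\{0\})]/2$, so $\nu(\{0\})=0$.

For $\lambda\to\infty$ we divide all levels by $\lambda$, which does not change the state. The total energy then tends to $\nu(\{\infty\})/2$, while the levels of the first two parts merge. If this limit were positive, c) and b) would make their excitation probability tend to $1/2$, whereas it equals $1/4$. Hence $\nu$ is carried by $(0,\infty)$.

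\emph{Fourth step: the sharing of energy.} It follows that $(B,v(B))$ is a macrostate. It is in equilibrium with $(R\cup R,\frac12)$, so $(A,v(A))\sim(B,v(B))$ for all $A$ and $B$. We apply this to $T^{-1}A$ and $T^{-1}B$ and multiply all energies by $T$. With $U_A$ defined as in Eq.~(\ref{mix}), the result is
\begin{equation}
(A,U_A(T))\sim(B,U_B(T))\qquad\mbox{for all }T>0\ .\label{share}
\end{equation}
Every total energy strictly between the ground and mean values equals $U_A(T)+U_B(T)$ for exactly one $T$. Thus Eq.~(\ref{share}) gives the energies of the parts in all these equilibrium states.

\emph{Fifth step: the entropy.} So far we know only mean energies, and $m=\int t\,d\nu$ might be infinite. We recover $S$ by transferring entropy reversibly from one system to another. Put
\begin{equation}
D_A(T)=\int t\,[\ln W_A-h_A(tT)]\,d\nu(t)\ .
\end{equation}
The Gibbs inequality for the uniform distribution gives $D_A\le(\bar E-U_A)/T<\infty$, and differentiation gives $dD_A=-dU_A/T$. For a nondegenerate ground level, $D_A(T)\to m\ln W_A$ as $T\to0$, by monotone convergence.

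Let $A$ and $B$ have nondegenerate ground levels, placed at zero. Fix $s>S(\pi_1)$ smaller than both $S(\pi_{W_A})$ and $S(\pi_{W_B})$. Define $T_A(s)$ by $U_A(T_A(s))=e(s,E^A)$, and similarly $T_B(s)$. Let $p_\lambda$ be the equilibrium state of $A\cup\lambda B$ with entropy $s$, and let $e(\lambda)$ be its energy. By Eq.~(\ref{share}) and d), there is $T=T(\lambda)$ such that, with $\theta=T/\lambda$,
\begin{equation}
e(\lambda)=U_A(T)+\lambda U_B(\theta)\ ,\qquad e'(\lambda)=p_\lambda\cdot E^B=U_B(\theta)\ .
\end{equation}
By Eq.~(\ref{C}) and the implicit function theorem, $T(\lambda)$ is differentiable. Differentiating the first relation and subtracting the second, we find $dU_A+\lambda\,dU_B=0$, that is, $dU_A/T+dU_B/\theta=0$. Therefore
\begin{equation}
D_A(T)+D_B(\theta)\quad\mbox{does not depend on }\lambda\ .\label{adiabat}
\end{equation}

One competitor in Eq.~(\ref{emin}) has $A$ in its equilibrium state of entropy $s$ and $B$ in its ground state, so $e(\lambda)\le e(s,E^A)$. As $\lambda\to\infty$, every limit point of $p_\lambda$ consequently has $B$ in its ground state, while $A$ has entropy $s$ and energy at most $e(s,E^A)$. By Eq.~(\ref{emin}) this energy equals $e(s,E^A)$. Hence $T\to T_A(s)$ and $\theta\to0$. For $\lambda\to0$ we divide all levels by $\lambda$ and exchange the roles of the systems, obtaining $\theta\to T_B(s)$ and $T\to0$. The finite constant (\ref{adiabat}) is thus equal to
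\begin{equation}
D_A(T_A(s))+m\ln W_B=m\ln W_A+D_B(T_B(s))\ .\label{ends}
\end{equation}

In particular $m$ is finite. We rescale $t$ so that $m=1$, which only changes the unit of $T$. Then $\sigma_A=\ln W_A-D_A$, and Eq.~(\ref{ends}) states that
\begin{equation}
g(s)=\sigma_A(T_A(s))
\end{equation}
does not depend on $A$. The function $g$ is continuous and increasing, and for every $W\ge2$ it maps the interval $(S(\pi_1),S(\pi_W))$ onto $(0,\ln W)$.

For $s$ in this interval, consider the compact convex sets $\{S\ge s\}$ and $\{\Sigma_\nu\ge g(s)\}$ of distributions on $W$ microstates. On both sets, $p\cdot E$ has the minimum $U_A(T_A(s))$ whenever $E$ has a nondegenerate ground level. Such $E$ are dense, so the two sets have the same support function and coincide. Hence $S=G(\Sigma_\nu)$, where $G$ is the inverse of $g$, extended by $G(0)=S(\pi_1)$.

It remains to check that $\nu$ is unique. A system with $n_0$ levels equal to $0$ and $n_1$ equal to $1$ has energy $\int yx/(1+yx)\,d\nu$, where $y=n_1/n_0$ and $x=e^{-1/(tT)}$. This expression is analytic for $|y|<1$. Its values in one equivalence class of $\sim$ therefore fix all the moments of $x$, and with them the law of $tT$. The condition $m=1$ then fixes $\nu$. We have proved our main result.

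\medskip\noindent
\textbf{Theorem.} \emph{An admissible entropy obeys the zeroth law if and only if $S=G(\Sigma_\nu)$, where $G$ is continuous and increasing on $[0,\infty)$ and $\nu$ is a probability measure on $(0,\infty)$ with unit mean. Both $G$ and $\nu$ are uniquely determined by $S$.}
\medskip

Let us see which of the usual entropies belong to this class. Suppose first that $S=G(\Sigma_\nu)$ is composable, in the weak sense that $S(p\otimes p')$ depends only on $S(p)$ and $S(p')$. Take $A=(0,1,2)$ and $p=p^A(T)$, with $T$ such that $\sigma_A(T)=\ln2$. Then $\Sigma_\nu(p\otimes p)=\Sigma_\nu(\pi_2\otimes\pi_2)=2\sigma_A(T)$. So $p\otimes p$ has the energy and the entropy of the equilibrium state (\ref{joint}) of $A\cup A$, and must coincide with it. In that state the covariance of the two energies is the variance of $u_A(tT)$ under $\nu$. It vanishes only for $\nu=\delta_1$, whence $S=G(H)$.

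Suppose next that $S=G(\Sigma_\nu)$ is an increasing function of a trace form $\sum_i\chi(p_i)$. Here $\chi$ is continuous and strictly concave on $[0,1]$, with $\chi(0)=0$ and with derivative $\varphi$ on $(0,1)$. Any positive nonuniform $p$ is an equilibrium state for the levels $E_i=\varphi(p_i)$. By Eq.~(\ref{mix}), $p\otimes\pi_n$ is an equilibrium state when each level is repeated $n$ times. Its Lagrange condition says that the points $(\varphi(p_i),\varphi(p_i/n))$ are collinear. Any three distinct positive numbers with sum less than one occur in such a $p$. Thus $\varphi(x/n)$ is a nonconstant affine function of $\varphi(x)$ on all of $(0,1)$. Comparing two values of $n$ and using continuity, we obtain
\begin{equation}
\varphi(\kappa x)=a(\kappa)+b(\kappa)\,\varphi(x)\ ,\qquad 0<\kappa\le1\ .
\end{equation}
This is the classical equation of homogeneous means \cite{HLP}. The function $b$ is continuous and multiplicative, so $b=\kappa^k$, and $a(\kappa\kappa')=a(\kappa)+\kappa^ka(\kappa')$. For $k=0$ this gives $a\propto\ln\kappa$. For $k\neq0$ the symmetry in $\kappa$ and $\kappa'$ gives $a\propto1-\kappa^k$. Therefore $\varphi$ is affine in $\ln x$ or in $x^k$, and $S$ is a monotone function of a R\'enyi entropy. It is then composable, and again $S=G(H)$.

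We now let the levels depend smoothly on the volume, and write $\Sigma(U,V)$ for the equilibrium value of $\Sigma_\nu$. Since $\partial F/\partial T=-\sigma$ and $F=U-T\sigma$, we have
\begin{equation}
T\,d\Sigma=dU+P\,dV\ ,\qquad P=-\frac{\partial F}{\partial V}=-\sum_ip_i\,\frac{dE_i}{dV}\ .\label{first}
\end{equation}
Prescribe the macrostates and the volumes of two systems, not necessarily in mutual equilibrium. By Eq.~(\ref{sub}) and its case of equality, the largest entropy among all joint distributions with these data is
\begin{equation}
S^{A\cup B}=G\big(\Sigma_A(U_A,V_A)+\Sigma_B(U_B,V_B)\big)\ .\label{comp}
\end{equation}
If $A$ receives $\delta U$ and $\delta V$ from $B$, the argument of $G$ changes at first order by
\begin{equation}
\Big(\frac1{T_A}-\frac1{T_B}\Big)\,\delta U+\Big(\frac{P_A}{T_A}-\frac{P_B}{T_B}\Big)\,\delta V\ .
\end{equation}
Our findings can be collected as follows.

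i) For every admissible entropy obeying the zeroth law, an increase of (\ref{comp}) at fixed volumes carries energy toward the lower $T$. At equal temperatures, it expands the system with the higher $P$. Equilibrium requires $T_A=T_B$ and $P_A=P_B$.

ii) If $G$ has a positive derivative, then $1/T=(\partial S/\partial U)_V/G'$ and $P/T=(\partial S/\partial V)_U/G'$. In particular, the entropies
\begin{equation}
S=\ln_q\big(e^{\Sigma_\nu}\big)\label{Sqnu}
\end{equation}
have $G'=1+(1-q)S$. For every $\nu$ they satisfy Eqs.~(\ref{TPq}) and the rule $S^{A\cup B}=S^A+S^B+(1-q)S^AS^B$ exactly, although the systems are correlated unless $\nu=\delta_1$.

iii) A composable or trace-form admissible entropy obeys the zeroth law if and only if it is an increasing function of $H$. Thus the SM entropy obeys it only for $r=1$: otherwise its positive equilibrium states have $p_i^{1-r}$, rather than $\ln p_i$, affine in $E_i$. For $r\neq1$, Eqs.~(\ref{TPq}) describe a maximization restricted to product states. The R\'enyi, Tsallis and Kaniadakis \cite{Kaniadakis} entropies are all excluded, apart from their Boltzmann-Gibbs limits.

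\sect{Thermodynamical stability}

We call an equilibrium stable if it is a strict local maximum of $S$ among all joint distributions and divisions of the volume, at given total $U$ and $V$. In this section and the next we assume $\int t^{-1}d\nu<\infty$, so that $F(T,V)$ can be differentiated twice under the integral. We also take $G$ twice differentiable, with $G'>0$. Besides the heat capacity (\ref{C}), we need
\begin{equation}
K=-\Big(\frac{\partial P}{\partial V}\Big)_T=\int\frac{\partial^2f}{\partial V^2}(tT,V)\,d\nu(t)\ ,\qquad
\Lambda=\Big(\frac{\partial P}{\partial T}\Big)_V\ .
\end{equation}

A perturbation that leaves the energies and volumes of the parts unchanged lowers $S$, because the maximizer is unique. For any other perturbation the entropy is at most (\ref{comp}). This bound is attained by $\int\rho^A(tT_A)\otimes\rho^B(tT_B)\,d\nu$, which is close to the equilibrium state when $\delta U$ and $\delta V$ are small. The problem therefore reduces to the study of $\Sigma_A+\Sigma_B$, where the usual methods apply \cite{Callen}.

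For one system, the first-order variations satisfy $\delta\Sigma=C\,\delta T/T+\Lambda\,\delta V$ and $\delta P=\Lambda\,\delta T-K\,\delta V$. From Eq.~(\ref{first}), the second differential of $\Sigma(U,V)$ is given by
\begin{equation}
-T\,d^2\Sigma=\delta T\,\delta\Sigma-\delta P\,\delta V=\frac TC\,(\delta\Sigma-\Lambda\,\delta V)^2+K\,(\delta V)^2\ .\label{one}
\end{equation}
At equilibrium, $\delta V$ and $\delta\Sigma=(\delta U+P\delta V)/T$ take opposite values in the two systems. Adding the two contributions and completing the square, we find $-T\,d^2(\Sigma_A+\Sigma_B)=Q$, where
\begin{equation}
Q=T\,\frac{C_A+C_B}{C_AC_B}\Big(\delta\Sigma-\frac{C_B\Lambda_A+C_A\Lambda_B}{C_A+C_B}\,\delta V\Big)^2+\Gamma\,(\delta V)^2\label{Q}
\end{equation}
and
\begin{equation}
\Gamma=K_A+K_B+T\,\frac{(\Lambda_A-\Lambda_B)^2}{C_A+C_B}\ .\label{Gamma}
\end{equation}
The heat capacities are positive by Eq.~(\ref{C}). Hence \emph{the equilibrium is stable if $\Gamma>0$ and unstable if $\Gamma<0$}, whatever the function $G$. Only the marginal case $\Gamma=0$ depends on higher orders.

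To compare with Ref.~\cite{Scarfone}, we denote derivatives by subscripts and observe that, for $X,Y\in\{U,V\}$,
\begin{equation}
{\mathcal S}_{XY}\equiv S_{XY}-\frac{G''}{G'^2}\,S_XS_Y=G'\,\Sigma_{XY}\ .
\end{equation}
For the entropies (\ref{Sqnu}) one has $G''/G'^2=(1-q)/[1+(1-q)S]$, and the TSCs of that paper require ${\mathcal S}_{XY}$ to be negative definite for each system. By Eq.~(\ref{one}) this means $C>0$ and $K>0$. The first inequality holds automatically, and is thus a consequence of the zeroth law. The second, imposed on both systems, implies $\Gamma>0$, but a given pair can be stable without it.

There is also a global statement. Suppose that the Gibbs free energies $f_A$ and $f_B$ are convex in the volume at every temperature. Then so are $F_A$ and $F_B$, and equality of the pressures means that $F_A+F_B$ is minimal over all divisions of the volume. For any joint distribution $p$ of total energy $U$, with any volumes $V_A'+V_B'=V_A+V_B$, Eq.~(\ref{gibbs}) gives
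\begin{equation}
T\,\Sigma_\nu(p)\le U-F_A(T,V_A')-F_B(T,V_B')\le U-F_A(T,V_A)-F_B(T,V_B)\ .
\end{equation}
The last expression is the equilibrium value of $T\Sigma_\nu$. For such systems, every state of equal temperature and pressure is a global maximum, for all $\nu$ and $G$.

\sect{Equilibrium and stability in the energy representation}

We now fix the total volume and the total entropy $G(\Sigma_0)$, and minimize the energy. By Eq.~(\ref{sub}), the marginals of an allowed distribution satisfy $\Sigma_A+\Sigma_B\ge\Sigma_0$. The least energy $U(\Sigma,V)$ of a system increases with $\Sigma$. Near equilibrium, the total energy is therefore at least
\begin{equation}
U_A(\Sigma_A,V_A)+U_B(\Sigma_0-\Sigma_A,V_B)\ ,
\end{equation}
and this value is attained by the correlated states used in Section 4.

The first variation is $(T_A-T_B)\,\delta\Sigma-(P_A-P_B)\,\delta V$, which gives the same conditions of equilibrium as before. The second differential of each term is $\delta T\,\delta\Sigma-\delta P\,\delta V$, so the total one is the form $Q$ of Eq.~(\ref{Q}). The two representations thus lead to the same criterion (\ref{Gamma}).

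In terms of $U(S,V)$, we have $U_{\Sigma\Sigma}=G'^2U_{SS}+G''U_S$ and $U_{\Sigma V}=G'U_{SV}$. The conditions $C>0$ and $K>0$ for a single system become
\begin{equation}
{\mathcal U}_{SS}\equiv U_{SS}+\frac{G''}{G'^2}\,U_S>0\ ,\qquad {\mathcal U}_{SS}\,U_{VV}-U_{SV}^2>0\ .\label{tscU}
\end{equation}
In Ref.~\cite{Scarfone} the term with $G''$ is absent, and the TSCs are identified with the convexity of $U(S,V)$. That term arises because the constraint of constant total entropy is nonlinear in $S^A$ and $S^B$, and must itself be expanded to second order.

The difference is already visible for the SM entropy with $r=1$, where statistical independence is exact. For all the entropies (\ref{Sqnu}), Eq.~(\ref{one}) gives
\begin{align}
G'^2\,U_{SS}&=T\Big(\frac1C+q-1\Big)\ ,\\
G'^2\,(U_{SS}U_{VV}-U_{SV}^2)&=\frac{TK}{C}+(q-1)\,T\Big(K+\frac{T\Lambda^2}{C}\Big)\ .
\end{align}
The value of $C$ can be made large by taking many copies of a system. The value of $K$ can be set at will, without changing $C$ or $\Lambda$, by adding a common function of $V$ to all the levels. For $q<1$, a system with $K>0$ and $C>1/(1-q)$ is stable in contact with a copy of itself, although $U_{SS}<0$. For $q>1$, a system with $\Lambda\neq0$ and $K$ slightly negative has a locally convex $U(S,V)$, but it is unstable in contact with a copy, since $\Gamma=2K$. Convexity of $U(S,V)$ is therefore not necessary for stability when $q<1$, and not sufficient when $q>1$.

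\sect{Conclusions}

We have determined all the admissible entropies for which the maximum entropy principle defines a temperature, without any hypothesis of independence. They are the increasing functions of the functionals $\Sigma_\nu$. The zeroth law alone forces the equilibrium states to be superstatistical, and the quantity equalized by thermal contact is the mean $T$ of the fluctuating temperature $tT$. It also implies the composition rule (\ref{comp}) and the positivity of the heat capacity. Stability against all small perturbations, correlated ones included, is decided by the sign of the single quantity (\ref{Gamma}), in either representation.

Within the SM family only the line $r=1$ survives, but power laws are not ruled out. If $1/t$ has a gamma distribution and the partition function is a power of the temperature, Eq.~(\ref{mix}) formally gives a $q$-exponential, as is well known \cite{Beck}.

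Our results concern finite spectra, additive energies and the linear mean energy, with transitivity required exactly and for all systems. They do not address escort averages or the microcanonical ensemble. Nor do they exclude that other entropies recover the zeroth law in the thermodynamic limit, as the results of \cite{Parvan,Giudice} on the R\'enyi ensemble suggest.

\begin{thebibliography}{99}
\bibitem{Callen} H.B. Callen, \emph{Thermodynamics and an Introduction to Thermostatistics}, Wiley, New York, 1985.
\bibitem{Lieb} E.H. Lieb, J. Yngvason, Phys. Rep. 310 (1999) 1.
\bibitem{Scarfone} A.M. Scarfone, \emph{Thermal and mechanical equilibrium among weakly interacting systems in generalized thermostatistics framework}, Phys. Lett. A 355 (2006) 404.
\bibitem{Sharma} B.D. Sharma, D.P. Mittal, J. Math. Sci. 10 (1975) 28.
\bibitem{Abe1} S. Abe, S. Mart\'{\i}nez, F. Pennini, A. Plastino, Phys. Lett. A 281 (2001) 126.
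\bibitem{Abe2} S. Abe, Phys. Rev. E 63 (2001) 061105.
\bibitem{Wada} T. Wada, \emph{Thermodynamic stability conditions for nonadditive composable entropies}, arXiv:cond-mat/0307419.
\bibitem{Biro} T.S. Bir\'o, P. V\'an, Phys. Rev. E 83 (2011) 061147; arXiv:1102.0536.
\bibitem{Jensen} H.J. Jensen, P. Jizba, P. Tempesta, \emph{Universality classes, thermodynamics of group entropies, and black holes}, arXiv:2603.02385.
\bibitem{Presse} S. Press\'e, K. Ghosh, J. Lee, K.A. Dill, Phys. Rev. Lett. 111 (2013) 180604.
\bibitem{Nauenberg} M. Nauenberg, Phys. Rev. E 67 (2003) 036114.
\bibitem{Ding} M. Ding, \emph{Thermodynamics of finite systems with arbitrary dynamics}, arXiv:2612.40877.
\bibitem{Beck} C. Beck, E.G.D. Cohen, Physica A 322 (2003) 267.
\bibitem{Davis} S. Davis, \emph{Closure of superstatistics}, arXiv:2507.10517.
\bibitem{Souza} C. Tsallis, A.M.C. Souza, Phys. Rev. E 67 (2003) 026106.
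\bibitem{Hanel} R. Hanel, S. Thurner, M. Gell-Mann, Proc. Natl. Acad. Sci. USA 108 (2011) 6390; arXiv:1103.0580.
\bibitem{Abe3} S. Abe, C. Beck, E.G.D. Cohen, Phys. Rev. E 76 (2007) 031102; arXiv:0705.0148.
\bibitem{Goovaerts} M.J. Goovaerts, R. Kaas, R.J.A. Laeven, Q. Tang, Insurance Math. Econom. 35 (2004) 581.
\bibitem{Mu} X. Mu, L. Pomatto, P. Strack, O. Tamuz, \emph{Monotone additive statistics}, arXiv:2102.00618.
\bibitem{SSTW} F. Sandomirskiy, P.H. Sung, O. Tamuz, B. Wincelberg, \emph{A separability foundation for random coefficients logit}, arXiv:2312.04827.
\bibitem{Pusz} W. Pusz, S.L. Woronowicz, Commun. Math. Phys. 58 (1978) 273.
\bibitem{Lenard} A. Lenard, J. Stat. Phys. 19 (1978) 575.
\bibitem{Cara} C. Carath\'eodory, Math. Ann. 67 (1909) 355.
\bibitem{Rock} R.T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, Princeton, 1970.
\bibitem{Hewitt} E. Hewitt, L.J. Savage, Trans. Amer. Math. Soc. 80 (1955) 470.
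\bibitem{HLP} G.H. Hardy, J.E. Littlewood, G. P\'olya, \emph{Inequalities}, Cambridge University Press, Cambridge, 1934, Chap.~3.
\bibitem{Kaniadakis} G. Kaniadakis, Physica A 296 (2001) 405.
\bibitem{Parvan} A.S. Parvan, T.S. Bir\'o, \emph{R\'enyi statistics in equilibrium statistical mechanics}, arXiv:0910.3062.
\bibitem{Giudice} G. Giudice, A. \c{C}akan, J.I. Cirac, M.C. Ba\~nuls, \emph{R\'enyi free energy and variational approximations to thermal states}, arXiv:2012.12848.
\end{thebibliography}

\end{document}
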